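\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\MQ}{\mathcal{M}_{1,\Q}}
\newcommand{\FOg}{\mathbf{FOg}}
\newcommand{\og}{\mathrm{Og}}
\newcommand{\dr}{\mathrm{dR}}
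\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[An elementary proof of fullness]{An elementary proof that the Ogus realization of $1$-motives is fully faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andreatta, Barbieri-Viale and Bertapelle that the Ogus realization of $1$-motives over a number field is fully faithful. No algebraicity theorem is assumed: the case of Bost's theorem on which the result rests is derived from one congruence, Cauchy's inequality and the box principle.
\end{abstract}

\maketitle

\section*{Introduction}
The de Rham realization of a motive over a number field $K$ carries a crystalline Frobenius at almost every place. As with Hodge structures and Galois representations, one asks whether this extra structure detects the morphisms of motives. For abelian varieties it does, by an algebraicity theorem of Bost (see \cite[Thm.~2.3]{Bo} and \cite[\S 7.4]{An}). Andreatta, Barbieri-Viale and Bertapelle \cite[Thm.~3.3.5]{ABB} settled the case of all $1$-motives up to isogeny: the Ogus realization
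\[T_{\og}\colon \MQ\to\FOg(K)\]
is fully faithful. Their theorem is an input to later work on K3 surfaces \cite{CLM} and on Laumon $1$-motives \cite{Ma}, and it does not extend to Voevodsky motives \cite{CM}.

The only proof known to us is the original one. Its deepest step is Bost's theorem, which is deduced in \cite{Bo} from a criterion for leaves of foliations, by means of Arakelov slope inequalities, $p$-adic sizes of formal subschemes and potential theory. The proof in \cite{ABB} also uses Kronecker's theorem with Galois descent for the lattices, and a logarithm built from divided powers for the mixed case.

\medskip
The purpose of this note is to prove the same statement, Theorem~\ref{main} below, without these tools. The main simplification is in Section~2, which proves from scratch the commutative case of Bost's theorem. Suppose that a space $\h$ of invariant derivations is closed under $p$th powers modulo almost all $p$. Then the \emph{first} nonzero derivative of an integral function along $\h$ is divisible by nearly a factorial (Lemma~\ref{lead}). By Cauchy's inequality on one fixed polydisc, a polynomial of degree $N$ with small coefficients vanishes along $\h$ to order $O(N)$, unless it vanishes identically (Lemma~\ref{zero}). The box principle yields polynomials which vanish to higher order. No heights, slopes or growth estimates for theta functions are needed.

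The passage to $1$-motives is in Section~3. A lattice $\sL$ is treated by applying the same result to the torus $\sL\otimes\G_m$. The mixed case is settled at one split place, by checking that a homomorphism of compact $p$-adic Lie groups has injective differential.

Apart from the construction of $T_\og$, recalled in Section~1, we use only textbook facts on algebraic groups and Lie groups, and Cousin's theorem that a meromorphic function on $\C^d$ is a quotient of coprime entire functions.

\medskip
Several ideas are borrowed. The plan of Section~3 (algebraize on the universal extension, find the map of lattices, compare at one place) is that of \cite{ABB}, and Lemma~\ref{defect} rests on the same observation as \cite[Lemma~3.3.1]{ABB}. The Diophantine approach to algebraicity is due to D.~and G.~Chudnovsky \cite{CC}, and was developed by Andr\'e \cite{An2}, Graftieaux \cite{Gr} and Bost \cite{Bo}. The survey \cite[\S 2]{CL} explains that Kronecker's theorem is the case of a torus. Lemma~\ref{lead} takes the place of the estimates for $p$-closed leaves in \cite[\S 3]{Bo}; compare \cite{He} and \cite{Ta}. Combining the box principle with congruences on a leading coefficient goes back to Perelli and Zannier \cite{PZ}, and was used for holonomy bounds by Calegari, Dimitrov and Tang \cite[App.~B]{CDT}. What is offered here is a shorter route to known theorems.

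\subsubsection*{Notation}
Throughout, $K$ is a number field with ring of integers $\cO_K$, and $v$ is a finite place of $K$ unramified over $\Q$. We write $K_v$, $\cO_v$ and $k_v$ for the completion, its ring of integers and its residue field, $p$ for the characteristic of $k_v$, and $\sigma$ for the Frobenius automorphism. We put $n_v=[k_v:\F_p]$. ``Almost all'' means all but finitely many. Algebraic groups, $1$-motives and their morphisms over $K$ spread out over $\cO_K[1/n]$ for $n$ sufficiently divisible, so they can be regarded over $\cO_v$ and $k_v$ for almost all $v$.

\section{The Ogus realization}

\subsection{The category $\FOg(K)$}\label{s.cat}
An \emph{Ogus structure} is a finite dimensional $K$-vector space $V$ together with a bijective $\sigma$-semilinear operator $F_v$ on $V_v=V\otimes_KK_v$ for almost all $v$. A morphism is a $K$-linear map commuting with $F_v$ for almost all $v$. The structure is \emph{pure of weight $i$} if, for almost all $v$, the eigenvalues of $F_v^{n_v}$ are algebraic numbers whose conjugates all have absolute value $p^{in_v/2}$.

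An object of $\FOg(K)$ is an Ogus structure with a finite increasing filtration $W_\bullet$ by substructures such that $W_i/W_{i-1}$ is pure of weight $i$. The morphisms are those of Ogus structures. They preserve $W_\bullet$, because $F_v^{n_v}$ has no eigenvalue in common on $W_iV_v$ and on $V'_v/W_iV'_v$.

\subsection{Universal extensions}
A $1$-motive is a complex $\sM=[\su\colon\sL\to\sG]$, where $\sL$ is \'etale locally isomorphic to some $\Z^s$ and $\sG$ is an extension of an abelian scheme by a torus. The category $\MQ$ consists of the $1$-motives over $K$, with morphism groups $\Hom(\sM,\sM')\otimes\Q$.

Let $\sM^\natural=[\su^\natural\colon\sL\to\sG^\natural]$ be the universal vector extension of $\sM$ (see \cite[10.1.7]{De} and \cite[\S 2]{ABV}). Here $\sG^\natural$ is a commutative extension of $\sG$ by a vector group $\V(\sM)$, and $\su^\natural$ lifts $\su$. The de Rham realization is $T_\dr(\sM)=\Lie(\sG^\natural)$. The construction commutes with base change and has the following properties.
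\begin{itemize}
\item[(U1)] A morphism $(f,g)\colon\sM\to\sM'$ lifts in exactly one way to a morphism of complexes $(f,g^\natural)\colon\sM^\natural\to\sM^{\prime\natural}$ which is linear on $\V(\sM)$. One sets $T_\dr(f,g)=\Lie(g^\natural)$.
\item[(U2)] There is a functorial surjection $\tau\colon\sG^\natural\to\sL\otimes\G_a$ such that $\tau\su^\natural(x)=x\otimes1$. The kernel of $\Lie(\tau)$ is $W_{-1}T_\dr(\sM)=T_\dr([0\to\sG])$.
\end{itemize}

\subsection{The Frobenius operators}\label{s.frob}
Let $\sM$ be a $1$-motive over $K$, and let $v$ be a place of good reduction with $p>2$. By (U1), the Verschiebung of $\sM_{k_v}$ induces a morphism $\sigma^*\sM_{k_v}^\natural\to\sM_{k_v}^\natural$. Since the universal extension is a crystal (see \cite[\S\S 3--4]{ABV} and \cite[Thm.~2.1]{ABe}), this morphism has canonical lifts to morphisms of complexes
\begin{equation}\label{ver}
\Ver_i\colon\sigma^*\sM^\natural_{\cO_v/p^i}\longrightarrow\sM^\natural_{\cO_v/p^i}\qquad(i\geq1),
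\end{equation}
compatible as $i$ varies. Their differentials give a $\sigma$-semilinear endomorphism of $\Lie(\sG^\natural_{\cO_v})$, the crystalline Frobenius. \emph{This endomorphism is $pF_v$}, in the normalization of \cite[\S 3.2]{ABB}.

The Ogus realization $T_\og(\sM)$ is $T_\dr(\sM)$ with these operators $F_v$ and the weight filtration of $\sM$. Its graded pieces are pure of weights $-2,-1,0$ by \cite[\S 4.1]{ABV} and \cite{KM}. On the weight $0$ quotient $\Lie(\sL\otimes\G_a)$ one has $F_v=1\otimes\sigma$.

We regard elements of a Lie algebra as invariant derivations. In characteristic $p$, the $p$th power of an invariant derivation is again one.

\begin{lemma}\label{modp}
The reduction of $pF_v$ modulo $p$ is the map $D\mapsto D^p$ on $\Lie(\sG^\natural_{k_v})$.
\end{lemma}
\begin{proof}
By functoriality, the Verschiebungen of the groups $\sL_{k_v}$ and $\sG^\natural_{k_v}$ form a morphism of complexes which lifts the Verschiebung of $\sM_{k_v}$. On the vector group it is zero, hence linear. By (U1) it equals $\Ver_1$.

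It remains to recall that, on any commutative algebraic $k_v$-group, the differential of the Verschiebung is $D\mapsto D^p$. Indeed, one may pass to the kernel $H$ of Frobenius. The Verschiebung of $H$ is dual to the Frobenius of the Cartier dual $\Spec\cO(H)^\vee$ (see \cite[Exp.~$\mathrm{VII_A}$, 4.3]{SGA3}). So it acts as the $p$th power on the algebra $\cO(H)^\vee\supset\Lie(H)$.
\end{proof}

\section{$p$th powers and algebraic subgroups}

In this section $E$ is a connected commutative algebraic $K$-group with identity $e$, and $\cE$ is a smooth model of $E$ over $\cO_K[1/n]$. We fix a subspace $\h\subset\Lie(E)$ of dimension $d$ which is \emph{$p$-closed}: for almost all $v$, the reduction of $\h\cap\Lie(\cE)$ in $\Lie(\cE_{k_v})$ is stable under $D\mapsto D^p$.

\subsection{Coordinates}
Choose an affine open neighbourhood $U$ of $e$ and generators $x_1,\dots,x_r$ of the $K$-algebra $\cO(U)$ which vanish at $e$. Put
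\[A=\cO_K[x_1,\dots,x_r]\subset\cO(U),\]
so that $f(e)\in\cO_K$ for $f\in A$. Choose a basis $D_1,\dots,D_d$ of $\h$, scaled so that all $D_jx_i$ lie in $A$. The $D_j$ are then commuting $\cO_K$-linear derivations of $A$.

Take $n$ so divisible that $\Spec A[1/n]$ is open in $\cE$, that the $D_j$ form a basis of $\h\cap\Lie(\cE)$, and that the ramified places and the exceptions to $p$-closedness all divide $n$. For each prime ideal $\p$ of $\cO_K$ above a prime $p\nmid n$, and each $j$, the hypothesis gives
\begin{equation}\label{cong}
(D_j^p-D_j')A\subset\p A\qquad\text{for some }D_j'\in\cO_KD_1+\dots+\cO_KD_d .
\end{equation}

We use the usual notation $D^\alpha$, $|\alpha|$, $\alpha!$ for multi-indices $\alpha\in\Z_{\geq0}^d$. For $f\in A$, let $\ord f$ be the least $|\alpha|$ such that $D^\alpha f(e)\neq0$, or $\infty$ if there is none. For each embedding $\iota\colon K\to\C$, the exponential map of the complex Lie group $E_\iota(\C)$ defines
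\[f_\iota(z)=f\bigl(\exp(z_1D_1+\dots+z_dD_d)\bigr).\]
As $f$ is a rational function on $E$ which is regular at $e$, the function $f_\iota$ is meromorphic on $\C^d$ and holomorphic at $0$. Its Taylor series is
\[\sum_\alpha\frac{\iota(D^\alpha f(e))}{\alpha!}\,z^\alpha .\]

\subsection{Leading coefficients}
Put $c=n\prod_pp^{1/(p^2-p)}$; the product over all primes converges.

\begin{lemma}\label{lead}
Let $f\in A$ have finite order $m$. Then, for some $\iota$, some Taylor coefficient of $f_\iota$ of degree $m$ has absolute value at least $c^{-m}$.
\end{lemma}
\begin{proof}
Choose $\alpha$ with $|\alpha|=m$ and $\xi=D^\alpha f(e)\neq0$. Let $\p$ lie above $p\nmid n$. Write $\alpha_j=pa_j+b_j$ with $0\leq b_j<p$, and consider
\[\Delta=\prod_{j=1}^d(D_j^p-D_j')^{a_j}D_j^{b_j}.\]
The difference $\Delta-D^\alpha$ is a polynomial of degree less than $m$ in the $D_j$, so $\Delta f(e)=\xi$. By \eqref{cong} and $\cO_K$-linearity, $\Delta A\subset\p^{a_1+\dots+a_d}A$. Hence $\xi\in\p^{a_1+\dots+a_d}$. This holds for every $\p$ above the unramified prime $p$. Therefore $\xi$ is divisible in $\cO_K$ by the integer
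\[q=\prod_{p\nmid n}p^{\lfloor\alpha_1/p\rfloor+\dots+\lfloor\alpha_d/p\rfloor}.\]
The nonzero algebraic integer $\xi/q$ has a conjugate of absolute value at least $1$, so $|\iota(\xi)|\geq q$ for some $\iota$.

The exponent of $p$ in $\alpha!$ is $\sum_j\sum_{i\geq1}\lfloor\alpha_j/p^i\rfloor$. The terms with $i\geq2$ add up to at most $m/(p^2-p)$. The terms with $i=1$ are accounted for by $q$ if $p\nmid n$, and add up to at most $m$ if $p\mid n$. Thus $\alpha!\leq c^mq$, and $|\iota(\xi)|/\alpha!\geq c^{-m}$.
\end{proof}

For $N\geq1$, let $\cB_N\subset\Z[X_1,\dots,X_r]$ be the set of polynomials of degree less than $N$ in each variable whose coefficients have absolute value less than $2^N$. The absolute values of the coefficients of such a polynomial add up to at most $N^r2^N\leq2^{(r+1)N}$.

\begin{lemma}\label{zero}
There is a constant $b$ such that, for every $N$ and every $P\in\cB_N$, the order of $f=P(x_1,\dots,x_r)$ is either infinite or at most $bN$.
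\end{lemma}
\begin{proof}
By Cousin's theorem, a meromorphic function on $\C^d$ is a quotient of two entire functions whose germs are everywhere coprime (see \cite[Ch.~VIII, \S B]{GR}). For each $\iota$ we can therefore write $(x_i)_\iota=g_i/h_i$ with $g_i,h_i$ entire and $h_i(0)=1$. Let $C$ bound all the $|g_i|$ and $|h_i|$, for all $\iota$, on the polydisc $|z_j|\leq2c$. It does not depend on $N$ or $P$.

Suppose that $m=\ord f$ is finite, and take $\iota$ as in Lemma~\ref{lead}. The function $(h_1\cdots h_r)^Nf_\iota$ is entire and is bounded by $(2^{r+1}C^r)^N$ on the polydisc. Its terms of degree $m$ are those of $f_\iota$, since $f_\iota$ has no lower terms and $h_i(0)=1$. Cauchy's inequality gives
\[c^{-m}\leq(2^{r+1}C^r)^N(2c)^{-m}.\]
So $m\leq bN$ with $b=\log_2(2^{r+1}C^r)$.
\end{proof}

\subsection{The box principle}
We can now prove the commutative case of \cite[Thm.~2.3]{Bo}.

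\begin{thm}[Bost]\label{alg}
The space $\h$ is the Lie algebra of a connected algebraic $K$-subgroup of $E$.
\end{thm}
\begin{proof}
Fix one embedding $K\subset\C$, and let $Z\subset E_\C$ be the Zariski closure of $\exp(\h\otimes\C)$. It is a connected algebraic subgroup whose Lie algebra contains $\h$. By the identity theorem, a function $f\in\cO(U)\otimes_K\C$ vanishes on $Z\cap U_\C$ if and only if $D^\alpha f(e)=0$ for all $\alpha$. These linear conditions are defined over $K$, hence so is $Z$.

It remains to show that $\dim Z\leq d$. The $x_i$ generate the function field of $Z$. So it suffices to find an algebraic relation on $Z$ between any $d+1$ of them, say $x_1,\dots,x_{d+1}$.

Consider the polynomials $P\in\cB_N$ which involve only $X_1,\dots,X_{d+1}$ and have nonnegative coefficients. There are $2^{N^{d+2}}$ of them. To each we attach the jet
\[\bigl(D^\alpha f(e)\bigr)_{|\alpha|\leq bN},\qquad f=P(x_1,\dots,x_{d+1}),\]
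which is a list of $O(N^d)$ elements of $\cO_K$. Choose $0<\rho\leq1$ such that all the $(x_i)_\iota$ are holomorphic and bounded by $1$ on the polydisc $|z_j|\leq\rho$. By Cauchy's inequality,
\[|\iota(D^\alpha f(e))|\leq\alpha!\,\rho^{-|\alpha|}\,2^{(r+1)N}\leq2^{O(N\log N)}\]
for all $\iota$ and all $|\alpha|\leq bN$. Since $\cO_K$ is a lattice in $K\otimes_\Q\mathbb R$, each entry of the jet can take at most $2^{O(N\log N)}$ values. So there are at most $2^{O(N^{d+1}\log N)}$ jets.

For large $N$, two distinct polynomials therefore have the same jet. Their difference $P\in\cB_N$ is nonzero, and $P(x_1,\dots,x_{d+1})$ has order greater than $bN$. By Lemma~\ref{zero} its order is infinite, so it vanishes on $Z\cap U$.
\end{proof}

\begin{cor}\label{hom}
Let $E,E'$ be connected commutative algebraic $K$-groups. Let $\psi\colon\Lie(E)\to\Lie(E')$ be a $K$-linear map whose reduction at almost every $v$ commutes with $p$th powers. Then some positive integer multiple of $\psi$ is the differential of a homomorphism $E\to E'$ over $K$.
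\end{cor}
\begin{proof}
The graph of $\psi$ is $p$-closed, so it is the Lie algebra of a connected $K$-subgroup $Z\subset E\times E'$. The projection $\mathrm{pr}_1\colon Z\to E$ is bijective on Lie algebras, hence is an isogeny. If $m\geq1$ kills its kernel, then $m\,\mathrm{pr}_2=g\circ\mathrm{pr}_1$ for a homomorphism $g\colon E\to E'$, and $\Lie(g)=m\psi$.
\end{proof}

\section{Full faithfulness}

Let $\sM=[\su\colon\sL\to\sG]$ and $\sM'=[\su'\colon\sL'\to\sG']$ be $1$-motives over $K$, and let $\psi\colon T_\og(\sM)\to T_\og(\sM')$ be a morphism in $\FOg(K)$. Objects attached to $\sM'$ carry a prime.

\subsection{Algebraization}
We apply Corollary~\ref{hom} twice.

\begin{lemma}\label{pair}
After multiplying $\psi$ by a positive integer, there are homomorphisms $\tilde g\colon\sG^\natural\to\sG^{\prime\natural}$ and $f\colon\sL\to\sL'$ over $K$ such that
\[\Lie(\tilde g)=\psi\qquad\text{and}\qquad\tau'\tilde g=(f\otimes1)\tau .\]
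\end{lemma}
\begin{proof}
For almost all $v$, the map $\psi$ is integral at $v$ and commutes with $pF_v$. By Lemma~\ref{modp} its reduction commutes with $p$th powers. So a multiple of $\psi$ is of the form $\Lie(\tilde g)$, by Corollary~\ref{hom}.

As $\psi$ preserves $W_{-1}$, it induces a map $\psi_0\colon\Lie(\sL\otimes\G_a)\to\Lie(\sL'\otimes\G_a)$, which commutes with $F_v=1\otimes\sigma$ for almost all $v$. The basis $t\,d/dt$ of $\Lie(\G_m)$ identifies these two spaces with the Lie algebras of the tori $\sL\otimes\G_m$ and $\sL'\otimes\G_m$. In characteristic $p$ we have $(t\,d/dt)^p=t\,d/dt$, so the $p$th power map on the Lie algebra of either torus is the reduction of $1\otimes\sigma$. By Corollary~\ref{hom}, a multiple of $\psi_0$ is the differential of a homomorphism of $K$-tori. Thus it equals $f\otimes1$, where $f\colon\sL\to\sL'$ is the induced map on cocharacters.

Pass to a common multiple. Then $\tau'\tilde g$ and $(f\otimes1)\tau$ have the same differential. They are equal because $\sG^\natural$ is connected and $K$ has characteristic $0$.
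\end{proof}

\subsection{One split place}
We next show that a multiple of $(f,\tilde g)$ is a morphism of complexes. Recall that an analytic homomorphism between compact $p$-adic Lie groups has finite image if its differential is zero, since its kernel is then open. It has finite kernel if its differential is injective, since its kernel is then discrete.

\begin{lemma}\label{defect}
The homomorphism $\varepsilon=\tilde g\su^\natural-\su^{\prime\natural}f\colon\sL\to\sG^{\prime\natural}$ is killed by a positive integer.
\end{lemma}
\begin{proof}
Let $K'$ be a finite extension of $K$ over which $\sL$ and $\sL'$ are constant. A nonconstant polynomial over $\Z$ has a root modulo infinitely many primes, so by Hensel's lemma $K'$ embeds in $\Q_p$ for infinitely many $p$. We can therefore choose a place $v$ as in \S\ref{s.frob} such that $K_v=\Q_p$, the lattices $\sL$ and $\sL'$ are constant over $\Z_p$, the map $\tilde g$ is defined over $\Z_p$, and $\psi$ commutes with $F_v$. We may also assume that the eigenvalues of $F_v$ on $W_{-1}T_\og(\sM')_v$ have negative weight, so that none equals $1$.

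The group $\Gamma=\sG^\natural(\Z_p)=\varprojlim_i\sG^\natural(\Z/p^i)$ is a compact $p$-adic Lie group with Lie algebra $T_\og(\sM)_v$. As $\sigma$ is trivial, the morphisms \eqref{ver} define an analytic endomorphism $\varphi$ of $\Gamma$ with differential $pF_v$. On $\sL$ they lift the Verschiebung of a constant group over $\F_p$, so they are multiplication by $p$. They are morphisms of complexes, and the same holds for $\sM'$. Hence, on $\Z_p$-points,
\begin{equation}\label{eigen}
\varphi\su^\natural=p\su^\natural,\qquad\varphi'\su^{\prime\natural}=p\su^{\prime\natural}.
\end{equation}

Consider the homomorphisms
\begin{align*}
\kappa&=\varphi'\tilde g-\tilde g\varphi\colon\Gamma\to\Gamma',\\
\lambda&=(\varphi'-p,\ \tau')\colon\Gamma'\to\Gamma'\times(\sL'\otimes\G_a)(\Z_p).
\end{align*}
The differential of $\kappa$ is $p(F_v\psi-\psi F_v)=0$, so $\kappa$ has finite image. By (U2), the kernel of the differential of $\lambda$ consists of the vectors of $W_{-1}T_\og(\sM')_v$ fixed by $F_v$. It is zero, so $\lambda$ has finite kernel.

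For $x\in\sL(\Z_p)$, equation \eqref{eigen} gives $(\varphi'-p)\varepsilon(x)=\kappa(\su^\natural x)$. Lemma~\ref{pair} and (U2) give $\tau'\varepsilon(x)=f(x)\otimes1-f(x)\otimes1=0$. Thus
\[\lambda(\varepsilon(x))=(\kappa(\su^\natural x),0),\]
and the group $\varepsilon(\sL(\Z_p))$ is finite. As $\sL$ is constant over $\Z_p$, a positive multiple of $\varepsilon$ vanishes over $\Q_p$, hence over $K$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Andreatta, Barbieri-Viale, Bertapelle]\label{main}
For every number field $K$, the realization $T_\og\colon\MQ\to\FOg(K)$ is fully faithful.
\end{thm}
\begin{proof}
For faithfulness we argue on Lie algebras, as suggested in \cite[Rem.~3.3.3]{ABB}. If $T_\og(f,g)=0$, then $\Lie(g^\natural)=0$, so $g^\natural=0$. The maps $g$ and $f\otimes1$ which it induces on the quotients $\sG$ and $\sL\otimes\G_a$ vanish as well. Hence $(f,g)=0$.

For fullness, it suffices to realize a positive integer multiple of a given morphism $\psi$. By Lemmas~\ref{pair} and~\ref{defect}, we may assume that $\psi=\Lie(\tilde g)$ for a morphism of complexes $(f,\tilde g)\colon\sM^\natural\to\sM^{\prime\natural}$. Every homomorphism from a vector group to a semiabelian variety is zero. So $\tilde g$ maps $\V(\sM)$ into $\V(\sM')$, and it is linear there because $K$ has characteristic $0$. It induces a homomorphism $g\colon\sG\to\sG'$ with $g\su=\su'f$. Then $(f,g)$ is a morphism of $1$-motives, and $\tilde g=g^\natural$ by (U1). Therefore $T_\og(f,g)=\psi$.
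\end{proof}

\begin{example}
Lemma~\ref{defect} can be seen directly for Kummer motives (compare \cite[Ex.~3.3.6]{ABB}). Let $K=\Q$ and $\sM_a=[\Z\to\G_m]$, with $1\mapsto a\in\Q^*$. Then $\sG^\natural=\G_m\times\G_a$ and $\su^\natural(1)=(a,1)$. For an odd prime $p$ at which $a$ is a unit, $\varphi$ is the identity on $\G_m(\Z_p)$. So \eqref{eigen} and continuity give
\[\varphi(t,s)=\bigl(t\,(a^{p-1})^s,\ ps\bigr),\qquad(t,s)\in\Z_p^*\times\Z_p .\]
Modulo $p$ this does not depend on $a$. Over $\Z_p$, the maps $\varphi$ attached to $\sM_a$ and $\sM_{a'}$ agree if and only if $(a/a')^{p-1}=1$, that is, $a=\pm a'$. This is exactly the condition for $\varepsilon(1)=(a/a',0)$ to be torsion when $f$ and $\tilde g$ are the identity maps.
\end{example}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e: {\it Une introduction aux motifs}, Panoramas et Synth\`eses {\bf 17}, Soc. Math. France, 2004.

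\bibitem{An2} Y. Andr\'e: Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in {\it Geometric aspects of Dwork theory}, de Gruyter, 2004, 55--112.

\bibitem{ABV} F. Andreatta \& L. Barbieri-Viale: Crystalline realizations of 1-motives, {\it Math. Ann.} {\bf 331} (2005) 111--172.

\bibitem{ABB} F. Andreatta, L. Barbieri-Viale \& A. Bertapelle: Ogus realization of 1-motives, {\it J. Algebra} {\bf 487} (2017) 294--316; arXiv:1610.04341.

\bibitem{ABe} F. Andreatta \& A. Bertapelle: Universal extension crystals of 1-motives and applications, {\it J. Pure Appl. Algebra} {\bf 215} (2011) 1919--1944.

\bibitem{Bo} J.-B. Bost: Algebraic leaves of algebraic foliations over number fields, {\it Publ. Math. IH\'ES} {\bf 93} (2001) 161--221.

\bibitem{CDT} F. Calegari, V. Dimitrov \& Y. Tang: The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$, arXiv:2408.15403.

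\bibitem{CL} A. Chambert-Loir: Th\'eor\`emes d'alg\'ebricit\'e en g\'eom\'etrie diophantienne, S\'eminaire Bourbaki, Exp. 886 (2001); arXiv:math/0103192.

\bibitem{CLM} B. Chiarellotto, C. Lazda \& N. Mazzari: The filtered Ogus realisation of motives, arXiv:1808.03146.

\bibitem{CM} B. Chiarellotto \& N. Mazzari: Extensions of filtered Ogus structures, arXiv:1912.08091.

\bibitem{CC} D. V. Chudnovsky \& G. V. Chudnovsky: Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, in Lect. Notes in Math. {\bf 1135}, Springer, 1985, 52--100.

\bibitem{De} P. Deligne: Th\'eorie de Hodge III, {\it Publ. Math. IH\'ES} {\bf 44} (1974) 5--77.

\bibitem{SGA3} M. Demazure \& A. Grothendieck (eds.): {\it Sch\'emas en groupes I} (SGA 3), Lect. Notes in Math. {\bf 151}, Springer, 1970.

\bibitem{Gr} P. Graftieaux: Formal subgroups of abelian varieties, {\it Invent. Math.} {\bf 145} (2001) 1--17.

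\bibitem{GR} R. C. Gunning \& H. Rossi: {\it Analytic functions of several complex variables}, Prentice-Hall, 1965.

\bibitem{He} M. Herblot: Algebraic points on meromorphic curves, arXiv:1204.6336.

\bibitem{KM} N. Katz \& W. Messing: Some consequences of the Riemann hypothesis for varieties over finite fields, {\it Invent. Math.} {\bf 23} (1974) 73--77.

\bibitem{Ma} N. Mazzari: The Fontaine--Ogus realisation of Laumon 1-motives, arXiv:1906.07436.

\bibitem{PZ} A. Perelli \& U. Zannier: On recurrent mod $p$ sequences, {\it J. reine angew. Math.} {\bf 348} (1984) 135--146.

\bibitem{Ta} Y. Tang: Cycles in the de Rham cohomology of abelian varieties over number fields, arXiv:1510.01357.

\end{thebibliography}
\end{document}
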